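\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Var{\operatorname{Var}}
\newcommand\fm{\mathfrak m}
\newcommand\tfm{\widetilde{\mathfrak m}}
\newcommand\RR{\mathbf R}
\newcommand\II{\mathbf I}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\cX{\mathcal X}
\newcommand\ee{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
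\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title[Sharp fluctuation theorems for balanced urns]{Sharp fluctuation theorems for balanced urns with infinitely many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 60J80, 60G42}

\begin{document}

\begin{abstract}
We study the fluctuations of a balanced measure-valued P\'olya process. Assuming only a weak law of large numbers, bounded subtractions and a domination condition on the initial composition, we characterise the measurable test functions that satisfy the central limit theorem at scale $\sqrt n$. For exponentially mixing urns without subtractions, we show that fluctuations of size $n^{1/2+o(1)}$ are always Gaussian along a set of times of logarithmic density one, whatever the spectrum on the critical line. An example shows that the exceptional times cannot be removed. We also extend the trichotomy of Janson, Mailler and Villemonais to general function spaces and find the optimal moment exponent in each of its three cases. In particular, their fluctuation theorem holds for $q=2$, a case they left open.
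\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fluctuations of P\'olya urns}
Consider an irreducible P\'olya urn with finitely many colours, normalised so that the leading eigenvalue of its mean replacement matrix is $1$. Let $\theta$ be the largest real part of the other eigenvalues. After $n$ draws, the composition has Gaussian fluctuations of order $\sqrt n$ if $\theta<1/2$, and Gaussian fluctuations with a logarithmic correction if $\theta=1/2$. If $\theta>1/2$, they have order $n^{\theta+o(1)}$ and are governed by martingale limits. See Athreya and Karlin~\cite{AK}, Janson~\cite{J04} and Pouyanne~\cite{Pou}; M\"uller~\cite{Mul} describes the Gaussian remainder in the last case.

\subsection{Infinitely many colours}
Measure-valued P\'olya processes, due to Bandyopadhyay and Thacker~\cite{BT} and Mailler and Marckert~\cite{MM}, allow an arbitrary space of colours. Janson, Mailler and Villemonais~\cite[Theorem~2.13]{JMV} proved the trichotomy for balanced processes of this kind. Their test functions lie in a weighted supremum space $B(W)$. They assume a spectral gap, and Lyapunov and moment conditions of order $q>2$. When $\theta\ge1/2$, they also require the spectrum on the line $\Re z=\theta$ to consist of finitely many poles. They ask whether $q=2$ suffices, and whether $B(W)$ can be replaced by other spaces such as $L^2$ \cite[Remarks~2.4 and~2.24]{JMV}.

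The related theorems for branching processes also rest on spectral hypotheses. Cloez and Zalduendo~\cite{CZ} assume geometric ergodicity in a weighted supremum norm. Dean and Horton~\cite{DH} assume that the mean semigroup is dominated by finitely many eigenvalues. Kolesko, Ko{\l}odziejska and Meiners~\cite{KKM} assume finitely many characteristic roots on or to the right of the critical line.

Two results for stationary sequences are close in form to ours. For Harris ergodic Markov chains, tightness of $S_n/\sqrt n$ is equivalent to the central limit theorem; see Chen~\cite{Chen} and Brown, Rosenthal and Zhou~\cite{BRZ}. For strongly mixing sequences with regularly varying variance, Dehling, Denker and Philipp~\cite{DDP} proved central limit theorems with normalisation $\E|S_n|$, which we borrow.

\subsection{Our contribution}
Theorem~\ref{T1} is a necessary and sufficient condition for the central limit theorem at scale $\sqrt n$. It needs no spectral gap, no Lyapunov function and no a priori moment condition on the test function.

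Theorem~\ref{T2} treats the critical case with arbitrary spectrum. One might expect $\theta\le1/2$ always to imply asymptotic normality. This is false, even for a bounded function and a uniformly ergodic kernel (Proposition~\ref{Pcounter}). We prove that it is true outside a set of times of logarithmic density zero, and we characterise convergence of the whole sequence at scales $\sqrt n\,L(n)$ with $L$ slowly varying.

Theorem~\ref{T3} allows general function spaces, including $L^2$. It gives an expansion with Gaussian remainder in which the spectrum to the right of the critical line is arbitrary. Theorem~\ref{T4} shows that the trichotomy of \cite{JMV} holds for $q\ge1/\max(\theta,1/2)$, and for no smaller exponent.

Two limitations should be stated. Theorem~\ref{T2} is proved only for urns without subtractions. For fluctuations larger than $n^{1/2+o(1)}$, we do not classify the limits when the spectrum crosses the critical line.

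We use the martingale decomposition of \cite{JMV}, the embedding of \cite{AK}, and the representation by random recursive trees of \cite{BT,MM}. The main new tool is a truncated variance that increases with the scale, and is therefore nearly constant at most scales. This use of scales is similar in spirit to Hochman's~\cite{Hoc}.

\subsection{Some notation and conventions}
We write $\mu f=\int f\dd\mu$, and $\|\mu\|$ for the total variation norm. For $W\ge1$, $B(W)$ is the space of complex measurable functions with finite norm $\sup|f|/W$. Conditional expectation given the history $\cF_n$ up to time $n$ is $\E_n$. Constants $C$ may change from line to line and may depend on the initial composition. A set $\mathbb T\subseteq\mathbb N$ has \emph{logarithmic density one} if $\sum_{n\in\mathbb T,\,n\le N}1/n\sim\log N$. Statement numbers in \cite{JMV} refer to the version of November 2021.

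\subsection{Plan of the paper}
Section~\ref{Smodel} contains the model and the four theorems, and Section~\ref{Sprel} the martingale estimates. The theorems are proved in Sections~\ref{Spf1}--\ref{Spf34}. Section~\ref{Sex} gives applications and counterexamples. Two auxiliary lemmas are proved in Appendix~\ref{App}.

\section{Model and main results}\label{Smodel}

For each $x$ in a measurable space $E$, let $R_x$ be a random finite signed measure on $E$ that is positive on $E\setminus\{x\}$ and whose law depends measurably on $x$. If subtractions occur, we take $E$ to be a Borel space; see \cite[Appendix~A]{JMV}. The initial composition $\fm_0$ is a positive measure. It may be random, but its mass $a>0$ is not. Given $\cF_n$, draw $Y_{n+1}$ from $\tfm_n:=\fm_n/\fm_n(E)$, then draw $\rho_{n+1}$ from the law of $R_{Y_{n+1}}$, and set $\fm_{n+1}:=\fm_n+\rho_{n+1}$. Put $\rho_0:=\fm_0$ and $\mu_n:=\E\tfm_n$. We always assume that the urn is tenable, meaning that each $\fm_n$ is a.s.\ positive, and balanced:
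\begin{itemize}
\item[(B)] $R_x(E)=1$ a.s.\ for every $x$, and $\sup_x\E\|R_x\|<\infty$.
\end{itemize}
Let $\RR f(x):=\E R_xf$. Fix $c>0$ so large that $P:=(\RR+c)/(1+c)$ is a Markov kernel with $P\ge\frac12\II$. Then $P_t:=\ee^{t(\RR-\II)}$ is a Markov semigroup.

Throughout, $\nu$ is a probability measure with $\nu\RR=\nu$, and $\rho$ has the law of $R_Y$ with $Y\sim\nu$. Each theorem uses some of the following assumptions.
\begin{itemize}
\item[(L)] $\tfm_n(A)\to\nu(A)$ in probability for every measurable $A$.
\item[(U)] $R_x\{x\}\ge-c$ a.s.\ for every $x$ (after enlarging $c$ if necessary).
\item[(I)] $\mu_0\le C\nu$.
\item[(M)] For some $\delta\in(0,1)$, $\sup_{|h|\le1}\nu|P_th-\nu h|\le C\ee^{-\delta t}$ for all $t\ge0$.
\end{itemize}
Under (U) and (I), condition (L) holds as soon as $\nu$ is ergodic (Lemma~\ref{LL}). A spectral gap on $L^2(\nu)$, or on $B(W)$ with $\nu W<\infty$, implies (M).

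We write
\begin{equation}\label{orbit}
f_s:=\ee^{s(\RR-1/2)}f\quad(s\in\mathbb R),\qquad v(f):=\E|\rho f|^2,\qquad
\sigma^2(f):=\int_0^\infty v\bigl((f-\nu f)_s\bigr)\dd s .
\end{equation}
Under (U), these make sense whenever $v(f)<\infty$. Indeed, then $\RR f\in L^2(\nu)$, and $\RR$ is bounded on $L^2(\nu)$, so the exponential series converges. If $f\notin L^1(\nu)$, we read $\nu f$ as $\E\rho f$; for $f\in L^1(\nu)$ the two agree.

\begin{theorem}\label{T1}
Assume \textup{(L)}, \textup{(U)} and \textup{(I)}. Let $f:E\to\mathbb R$ be measurable, with $\fm_n|f|<\infty$ a.s.\ for all $n$. The following are equivalent.
\begin{itemize}
\item[(i)] $(\fm_nf-b_n)/\sqrt n$ is tight for some real numbers $b_n$.
\item[(ii)] $v(f)<\infty$ and $\sigma^2(f)<\infty$.
\item[(iii)] $(\fm_nf-nb)/\sqrt n$ has a normal limit, possibly degenerate, for some $b$.
\end{itemize}
In this case $b=\nu f$ and the limit is $\cN(0,\sigma^2(f))$. For $f\in L^2(\nu)$, \textup{(ii)} is equivalent to
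\begin{equation}\label{crit}
\int_0^\infty \ee^{t}\Var_\nu(P_tf)\dd t<\infty .
\end{equation}
Suppose instead of \textup{(L)} and \textup{(I)} that $E$ is Borel and $\|\delta_xP_t-\nu\|\to0$ for every $x$. Then there is a set $E_f$ with $\nu(E_f)=1$ such that the same conclusions hold whenever $\fm_0$ is non-random and supported by finitely many points of $E_f$.
\end{theorem}

Some condition on $\fm_0$ is needed: in \cite[Example~5.2]{JMV}, a function that vanishes $\nu$-a.e.\ has fluctuations larger than $\sqrt n$. The next theorem goes beyond the scale $\sqrt n$.

\begin{theorem}\label{T2}
Assume \textup{(I)} and \textup{(M)}, and that every $R_x$ is a.s.\ positive. Let $f\in L^1(\nu)$ be real, with $\nu f=0$ and $\P(\rho f\ne0)>0$. Put $\ell_n:=n^{-1/2}\,\E|\fm_nf|$.
\begin{itemize}
\item[(1)] If $\ell_n=O(n^\eps)$ for every $\eps>0$, then
\begin{equation}\label{clt2}
\frac{\fm_nf}{\E|\fm_nf|}\dto\cN(0,\pi/2)
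\end{equation}
as $n\to\infty$ along a set of logarithmic density one.
\item[(2)] The sequence $\ell_n$ is slowly varying if and only if $(\fm_nf-b_n)/(\sqrt n\,L(n))$ has a non-degenerate limit law for some $b_n$ and some slowly varying $L$. In this case \eqref{clt2} holds along the whole sequence.
\end{itemize}
\end{theorem}

\begin{remark}\label{Rcrit}
By \eqref{mom} below, the hypothesis of (1) holds if $\|f_s\|_{L^2(\nu)}\le\ee^{o(s)}$ as $s\to\infty$. In the notation recalled before Theorem~\ref{T4}, this covers every centred real $f\in D$ when $q\ge2$ and $\theta_D\le1/2$. The spectrum on the critical line may be continuous, and Jordan blocks may have unbounded size.
\end{remark}

\begin{definition}\label{Dadm}
Let $\cX$ be a complex Banach space of measurable functions that contains $1$ and on which conjugation is an isometry. Functions that a.s.\ no $\fm_n$ distinguishes may be identified. We call $\cX$ \emph{admissible} if
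\begin{itemize}
\item[(X1)] $\RR$ is bounded on $\cX$, and $\sup_{n\ge0}\E|\rho_ng|^2\le C\|g\|^2$ for $g\in\cX$;
\item[(X2)] for each $g\in\cX$, the variables $|\rho_ng|^2$, $n\ge0$, are uniformly integrable.
\end{itemize}
With $\cX_0:=\{g\in\cX:\nu g=0\}$, set
\[
\cS:=\Bigl\{g\in\cX_0:\int_0^\infty\|g_s\|^2\dd s<\infty\Bigr\},\qquad
\cU:=\Bigl\{g\in\cX_0:\int_{-\infty}^0\|g_s\|^2\dd s<\infty\Bigr\}.
\]
\end{definition}

For example, $L^2(\nu)$ is admissible under (U) and (I), by Lemma~\ref{LL2}.

\begin{theorem}\label{T3}
Assume \textup{(L)}, let $\cX$ be admissible, and let $f\in\cX_0$ be real.
\begin{itemize}
\item[(1)] For $h\in\cU$, the limit $\Lambda(h):=\lim_n\fm_n(n^{-\RR}h)$ exists in $L^2$. If $f=g+h$ with real $g\in\cS$ and $h\in\cU$, then
\[
\frac{\fm_nf-\Lambda(n^{\RR}h)}{\sqrt n}\dto
\cN\Bigl(0,\int_0^\infty v(g_s)\dd s+\int_{-\infty}^0v(h_s)\dd s\Bigr).
\]
\item[(2)] Suppose that $f_s=s^{\kappa-1}p(s)+o(s^{\kappa-1})$ in $\cX$ as $s\to\infty$, where $\kappa\ge1$ is an integer and $p(s)=\sum_j\ee^{\ii\omega_js}\varphi_j$ is a real-valued finite sum, with $\varphi_j\in\cX_0$ and distinct real $\omega_j$. Then
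\[
\frac{\fm_nf}{\sqrt n\,(\log n)^{\kappa-1/2}}\dto\cN\Bigl(0,\frac1{2\kappa-1}\sum_jv(\varphi_j)\Bigr).
\]
\end{itemize}
\end{theorem}

Part (1) applies to every real function in a closed invariant subspace of $\cX_0$ on which the spectrum avoids the line $\Re z=1/2$: take the real parts of the two spectral projections.

We now recall the hypotheses of \cite{JMV}, allowing any $q\ge1$. Let $W\ge1$ and $V:=W^q$.
\begin{itemize}
\item[(H$_q$)] $\RR V\le\vartheta V+C$ for some $\vartheta\in(0,1)$, and $\E(|R_x|W)^q\le CV(x)$ for all $x$. The measure $\fm_0$ is non-random, and $\fm_0V+\nu V<\infty$.
\end{itemize}
An operator is \emph{slqc} if $1$ is an isolated point of its spectrum with a spectral projection of rank one, and the rest of the spectrum lies in $\{\Re z<1\}$. Let $D\ni1$ be a closed $\RR$-invariant subspace of $B(W)$, let $\RR_D$ be the restriction of $\RR$, and put $\theta_D:=\sup\Re(\sigma(\RR_D)\setminus\{1\})$. When $\theta_D\ge1/2$, assume as in \cite{JMV} that the spectrum of $\RR_D$ on the line $\Re z=\theta_D$ consists of finitely many poles $\lambda_j$ of the resolvent. Let $\kappa$ be their largest order and $\Pi_{\lambda_j}$ their spectral projections, and put
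\[
\varphi_j:=\frac{(\RR-\lambda_j)^{\kappa-1}\Pi_{\lambda_j}f}{(\kappa-1)!}.
\]

\begin{theorem}\label{T4}
In this setting, suppose that $\RR_D$ is slqc, that $\RR$ is slqc on $B(W)$, and that \textup{(H$_q$)} holds with
\[
q\ge q_*:=1/\max(\theta_D,1/2).
\]
Let $f\in D$ with $\nu f=0$. Below, $\zeta$ is a centred complex Gaussian variable.
\begin{itemize}
\item[(1)] If $\theta_D<1/2$, then $n^{-1/2}\fm_nf\dto\zeta$, where $\E|\zeta|^2=\sigma^2(f)$ and $\E\zeta^2=\int_0^\infty\E(\rho f_s)^2\dd s$.
\item[(2)] If $\theta_D=1/2$, then $n^{-1/2}(\log n)^{1/2-\kappa}\fm_nf\dto\zeta$, where
\[
\E|\zeta|^2=\frac1{2\kappa-1}\sum_jv(\varphi_j),\qquad
\E\zeta^2=\frac1{2\kappa-1}\sum_{\lambda_l=\overline{\lambda_j}}\E[\rho\varphi_j\cdot\rho\varphi_l].
\]
\item[(3)] If $\theta_D>1/2$, there are random variables $\Lambda_j$, with $\E\Lambda_j=\frac{\Gamma(a)}{\Gamma(a+\lambda_j)}\fm_0\varphi_j$, such that
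\[
n^{-\theta_D}(\log n)^{1-\kappa}\fm_nf-\sum_jn^{\ii\Im\lambda_j}\Lambda_j\to0
\]
a.s.\ and in $L^1$, and also in $L^2$ if $q\ge2$.
\end{itemize}
The assumption that $\RR$ is slqc on $B(W)$ can be weakened to \textup{(L)} in \textup{(1)} and \textup{(2)}, and omitted in \textup{(3)} if $q>q_*$. For every $\theta_D\in[0,1)$ and $1\le q<q_*$, the theorem is false.
\end{theorem}

\section{Preliminary results}\label{Sprel}

\subsection{The martingale decomposition}
Let $\cX$ satisfy (X1). Put $t_n:=\log(a+n)$ and
\[
\Delta_ig:=\rho_ig-\tfm_{i-1}\RR g,\qquad Q_{i,n}:=\prod_{j=i}^{n-1}\Bigl(\II+\frac{\RR}{a+j}\Bigr).
\]
The $\Delta_ig$ are martingale differences with $\E|\Delta_ig|^2\le\E|\rho_ig|^2\le C\|g\|^2$. Since $\fm_ig=\fm_{i-1}Q_{i-1,i}g+\Delta_ig$, we have, as in \cite[Lemma~3.1]{JMV},
\begin{equation}\label{dec}
\fm_ng=\fm_kQ_{k,n}g+\sum_{i=k+1}^n\Delta_iQ_{i,n}g,\qquad 0\le k\le n.
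\end{equation}
Moreover $Q_{j,j+1}\ee^{-(t_{j+1}-t_j)\RR}=\II+O((j+1)^{-2})$. Taking products,
\begin{equation}\label{H}
Q_{i,n}=H_{i,n}\,\ee^{(t_n-t_i)\RR},\qquad\|H_{i,n}-\II\|\le\frac C{i+1},
\end{equation}
where $H_{i,n}$ commutes with $\RR$ and has a limit $H_{i,\infty}$. The norms $\|g_s\|$ and $\|g_{s'}\|$ are comparable when $|s-s'|$ is bounded, and $t_{i+1}-t_i\asymp1/(a+i)$. Hence, for $n\ge2$,
\begin{equation}\label{sumQ}
\sum_{i=0}^k\|Q_{i,n}g\|^2\le C\sum_{i=0}^k\frac{n}{a+i}\|g_{t_n-t_i}\|^2\le Cn\int_{t_n-t_{k+1}}^{t_n-t_0}\|g_s\|^2\dd s .
\end{equation}
By orthogonality in \eqref{dec}, this gives
\begin{equation}\label{mom}
\E|\fm_ng|^2\le\sum_{i=0}^n\E|\rho_iQ_{i,n}g|^2\le Cn\int_0^{\log n}\|g_s\|^2\dd s .
\end{equation}
We shall also use the recursion
\begin{equation}\label{mu}
\mu_{n+1}=(1-\eps_n)\mu_n+\eps_n\mu_nP,\qquad\eps_n:=\frac{1+c}{a+n+1}.
\end{equation}

\begin{lemma}\label{LL2}
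Assume \textup{(U)}. Let $\varpi$ be a finite measure such that
\begin{equation}\label{dom}
\varpi P\le C\varpi\qquad\text{and}\qquad\mu_0P^k\le C\varpi\quad\text{for all }k\ge0 .
\end{equation}
Then $\mu_n\le C\varpi$ for all $n$, and $L^2(\varpi)$ is admissible. Under \textup{(I)} one may take $\varpi=\nu$.
\end{lemma}

\begin{proof}
By \eqref{mu}, $\mu_n$ is a linear combination of the $\mu_0P^k$. Only finitely many $\eps_j$ exceed $1$, so the absolute values of the coefficients have bounded sum. Thus $\mu_n\le C\varpi$. By Jensen's inequality, $P$ is bounded on $L^2(\varpi)$, and hence so is $\RR$. Since $\|R_x\|\le1+2c$, we have $\E|R_xg|^2\le C(P|g|^2+|g|^2)(x)$. For $n\ge1$, the law of $\rho_n$ is at most $C\int\P(R_x\in\cdot)\,\varpi(\mathrm dx)$. This gives (X1) and (X2), the case $n=0$ following from $\E|\fm_0g|^2\le a^2\mu_0|g|^2$.
\end{proof}

\begin{lemma}\label{LL}
Assume \textup{(U)}. Then \textup{(L)} holds if $\nu$ is ergodic for $P$ and \textup{(I)} holds, or if $\|\delta_xP_t-\nu\|\to0$ for every $x$. Under \textup{(I)} and \textup{(M)}, with $\gamma:=\delta/2$,
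\begin{equation}\label{rate}
\sup_{|h|\le1}\E|\tfm_nh-\nu h|\le Cn^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|h|\le1$ and $\nu h=0$. Under (I), \eqref{mom} gives
\[
\E|\tfm_nh|^2\le\frac Cn\int_0^{\log n}\ee^s\,\nu|P_sh|^2\dd s,
\]
and \eqref{rate} follows from (M). If $\nu$ is ergodic, then $h$ is in the closure of the range of $\II-P$ in $L^2(\nu)$. Also $\|P_s(\II-P)\|\to0$, because $P_s$ is a Poisson mixture of powers of $P$. So $\nu|P_sh|^2\to0$, and (L) follows.

In the remaining case, work in $B(1)$. By \eqref{H} and \eqref{mom},
\[
\E|\tfm_nh|^2\le\sum_{i=0}^n(a+i)^{-2}\,\E|\rho_iP_{t_n-t_i}H_{i,n}h|^2 .
\]
The functions $H_{i,n}h$ are uniformly bounded and have $\nu$-mean zero. The sum therefore tends to $0$ by dominated convergence.
\end{proof}

\subsection{A central limit theorem for martingale transforms}
Now assume (L) and let $\cX$ be admissible. For bounded measurable $F$ and $g\in\cX$, (L) gives $\E_{i-1}F(\rho_ig)\to\E F(\rho g)$ in $L^1$. Truncation and (X2) extend this to $F(z)=z$ and $F(z)=|z|^2$. In particular $v(g)\le C\|g\|^2$, and $\cX_0$ is closed and $\RR$-invariant. It also follows that, for $g\in\cX_0$,
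\begin{equation}\label{cv}
\E_{i-1}|\Delta_ig|^2\to v(g)\text{ in }L^1,\qquad(|\Delta_ig|^2)_{i\ge1}\text{ is uniformly integrable}.
\end{equation}
By (X1), both statements are uniform on compact subsets of $\cX_0$.

We use the martingale central limit theorem \cite[Corollary~3.1]{HH}: if the conditional variances of a real martingale difference array sum to $\tau^2+o(1)$ in probability, and the Lindeberg condition holds, then its row sums converge in law to $\cN(0,\tau^2)$.

\begin{lemma}\label{Lclt}
Let $\phi_{n,i}\in\cX_0$ be real, and suppose that the step functions $u\mapsto\phi_{n,\lceil nu\rceil}$ converge to $\phi$ in $L^2((0,\infty);\cX)$. Then
\[
I_n:=n^{-1/2}\sum_{i\ge1}\Delta_i\phi_{n,i}\dto\cN(0,\tau^2),\qquad\tau^2:=\int_0^\infty v(\phi(u))\dd u .
\]
If $\phi_{n,i}=0$ for $i\le k_n$, then $\E_{k_n}\ee^{\ii uI_n}\to\ee^{-u^2\tau^2/2}$ in probability for each real $u$.
\end{lemma}

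\begin{proof}
Approximate $\phi$ in $L^2$ within $\eta$ by a real $\cX_0$-valued step function $\psi$ with finitely many steps. By \eqref{cv}, the array $n^{-1/2}\Delta_i\psi(i/n)$ satisfies both conditions of the martingale central limit theorem, with variance $\int v(\psi)$. By Minkowski's inequality, the square roots of the total conditional variances of the two arrays differ by at most $C\eta+o(1)$ in $L^2$. The Lindeberg sums are compared through
\[
(x+y)^2\mathbf 1_{|x+y|>2\eps}\le4x^2\mathbf 1_{|x|>\eps}+4y^2 .
\]
Letting $\eta\to0$ verifies both conditions for $I_n$; its series may be cut off with error $o(1)$ in $L^2$.

If $\phi_{n,i}=0$ for $i\le k_n$, the martingale property and both conditions survive conditioning on events in $\cF_{k_n}$ whose probabilities are bounded below. Apply this to the events where the real or imaginary part of $\E_{k_n}\ee^{\ii uI_n}-\ee^{-u^2\tau^2/2}$ is above $\eps$ or below $-\eps$.
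\end{proof}

\begin{lemma}\label{Lsmall}
If $g\in\cS$ is real, then Lemma~\ref{Lclt} applies to $\phi_{n,i}=\mathbf 1_{i\le n}Q_{i,n}g$, with $\phi(u)=\mathbf 1_{u\le1}u^{-\RR}g$. Moreover $n^{-1/2}\fm_ng-I_n\to0$ in $L^2$. Hence $n^{-1/2}\fm_ng\dto\cN(0,\sigma^2(g))$.
\end{lemma}

\begin{proof}
By \eqref{H}, the step functions converge uniformly on $[\eps,1]$. By \eqref{sumQ}, their squared norms on $(0,\eps)$ are eventually at most $C\int_{\log(1/\eps)-1}^\infty\|g_s\|^2\dd s$. Similarly $\|Q_{0,n}g\|=o(\sqrt n)$. Now use \eqref{dec} with $k=0$, and substitute $u=\ee^{-s}$ in $\tau^2$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{Spf1}

\begin{lemma}\label{Lnec}
Under \textup{(L)} and \textup{(U)}, condition \textup{(i)} implies $v(f)<\infty$.
\end{lemma}

\begin{proof}
Let $b(x)\in[0,c]$ be the essential supremum of the negative part of $R_x\{x\}$. By Lemma~\ref{Lballs}, each $\fm_n$ consists of \emph{permanent mass} on $\{b=0\}$ and countably many \emph{balls} $b(x)\delta_x$ on $\{b>0\}$.

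Run the urn in continuous time, starting from $\fm_m$. A ball of colour $x$ is drawn at rate $b(x)$ and replaced by the positive measure $R_x+b(x)\delta_x$. Permanent mass produces draws according to a Poisson process with that mass as intensity. The jump chain is $(\fm_{m+k})_{k\ge0}$. By (B), it is independent of the number $N$ of draws up to time $1$. The variable $N$ is negative binomial with mean and variance $O(m)$, so there is a non-random $k_m\le Cm$ with $\P(N=k_m)\ge1/(C\sqrt m)$.

Let $S:=\fm_{m+N}f-\fm_mf$. Given $\cF_m$, the vector $(N,S)$ is a sum of independent contributions: one from each ball, and a compound Poisson one from the permanent mass. Fix real $t,u$, and put $w(x):=\E[1-\cos(t+uR_xf)]$.

The family of a ball of colour $x$ has no draw with probability at least $\ee^{-c}$. It has exactly one draw with probability at least $b(x)\ee^{-1-c}$, and then it contributes a copy of $(1,R_xf)$. Comparing two independent copies of the family, we see that its characteristic function $\chi$ satisfies $1-|\chi(t,u)|^2\ge2c_1b(x)w(x)$, where $c_1:=\ee^{-1-2c}$. A draw from permanent mass has no descendant draws with probability at least $\ee^{-1}$. Multiplying over all contributions,
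\begin{equation}\label{chf}
\bigl|\E_m\ee^{\ii tN+\ii uS}\bigr|\le\exp(-c_1\fm_mw).
\end{equation}

By (i), there are $K$ and non-random intervals $J_m$ of length $K\sqrt m$ with $\P(\fm_{m+k_m}f\in J_m)\ge1/2$. Esseen's inequality \cite{Pet} bounds the mass that a finite measure $\mu$ gives to an interval of length $l$ by $Cl\int_{|u|\le1/l}|\widehat\mu(u)|\dd u$. Combining it with Fourier inversion in $N$ and \eqref{chf}, we get
\begin{equation}\label{ess}
\P(\fm_{m+k_m}f\in J_m\mid\cF_m)\le CKm\int_{|u|\le1/(K\sqrt m)}\int_{-\pi}^\pi\exp(-c_1\fm_mw)\dd t\dd u .
\end{equation}
Fix $T$. Let $\Sigma_m$ be the matrix of the quadratic form
\[
(t,u)\mapsto\int\E\bigl[(t+uR_xf)^2;\,|R_xf|\le T\bigr]\,\tfm_m(\mathrm dx),
\]
and let $\Sigma$ be its analogue for $\nu$. By (L), $\Sigma_m\to\Sigma$ in probability. We have $1-\cos z\ge z^2/C$ for $|z|\le\pi+1$. So for large $m$, comparison with a Gaussian integral bounds the right side of \eqref{ess} by $CK(\det\Sigma_m)^{-1/2}$, with $C$ independent of $T$. Thus $\det\Sigma\le(2CK)^2$.

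If $\xi,\xi'$ are independent copies of $\rho f$, then $\det\Sigma=\frac12\E[(\xi-\xi')^2;\,|\xi|,|\xi'|\le T]$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Condition (L) holds in both settings, by Lemma~\ref{LL}. Clearly (iii) implies (i). If $v(f)=\infty$, all three conditions fail by Lemma~\ref{Lnec}. So assume $v(f)<\infty$ and, after subtracting a constant, $\nu f=0$.

Put $h:=\RR f\in L^2(\nu)$. By Jensen's inequality, $\nu|h_s|^2\le v(f_s)$. Define
\[
G(x):=\E(R_xf)^2+\mathbf 1_{\sigma^2(f)<\infty}\int_0^\infty|h_s(x)|^2\dd s,
\]
with $h_s(x)$ given by the exponential series, and $G:=\infty$ on the $\nu$-null set where this is undefined. Then $\nu G<\infty$. We choose $\varpi$ satisfying \eqref{dom} and $\varpi G<\infty$. Under (I), take $\varpi=\nu$. In the other setting, let $E_f$ be the set given by Lemma~\ref{Lharris}, and sum the measures of that lemma over the atoms of $\fm_0$.

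Let $\cX:=L^2(\varpi)+\mathbb Cf$. If $f\notin L^2(\varpi)$, we use a direct sum norm and redefine $\rho_0f$ to be $0$. This shifts every $\fm_nf$ by the same finite random variable, and it leaves \eqref{dec} valid because $\RR\cX\subseteq L^2(\varpi)$. Since $\varpi G<\infty$, the proof of Lemma~\ref{LL2} shows that $\cX$ is admissible.

Suppose (ii). Then $\int_0^\infty\|h_s\|^2\dd s<\infty$, and
\[
f_s=\ee^{-s/2}f+\int_0^s\ee^{-(s-u)/2}h_u\dd u .
\]
By Young's inequality, $f\in\cS$. Lemma~\ref{Lsmall} gives (iii) with the stated limit. For $f\in L^2(\nu)$, the same computation in $L^2(\nu)$ gives \eqref{crit}. Conversely, \eqref{crit} implies (ii) because $v(g)\le C\nu|g|^2$.

Suppose (i). By tightness, there is $u>0$ with $|\E\exp(\ii u\fm_nf/\sqrt n)|\ge1/2$ for all $n$. Fix $T>0$ and use \eqref{dec} with $k=k_n:=\lfloor n\ee^{-T}\rfloor$. The first term is $\cF_{k_n}$-measurable. By \eqref{H}, the conditional part of Lemma~\ref{Lclt} applies to the sum. It yields
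\[
\frac12\le\exp\Bigl(-\frac{u^2}2\int_0^Tv(f_s)\dd s\Bigr).
\]
Since $T$ is arbitrary, $\sigma^2(f)<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{Spf2}

The hypotheses of Theorem~\ref{T2} are in force, and $\gamma<1/2$ is as in \eqref{rate}. The variance of $\fm_nf$ may be infinite, or may come from colours that have not appeared by time $n$. We replace it by a quantity $y(n)$ that counts only the variance visible at that time.

\subsection{Clusters}
Let $S_m^x$ have the law of $\fm_{m-1}f$ for the urn started from $R_x$. Let $S_m:=S_m^Y$ with $Y\sim\nu$, and let $S_m'$ be an independent copy. We call the urn started from $R_Y$ \emph{stationary}, and include $Y$ in its $\cF_0$. It satisfies (I), and $\E S_m=0$.

Fix $k<n$, and put $\alpha:=a+k$ and $N:=n-k$. Each of the draws $k+1,\dots,n$ is taken either from $\fm_k$, which has mass $\alpha$, or from one of the probability measures added since. In the first case it starts a new cluster. In the second it joins the cluster of that measure.

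The resulting partition is that of the Chinese restaurant process with parameter $\alpha$ \cite[Chapter~3]{Pit}. It is exchangeable and independent of $\cF_k$. Let $N_1,N_2,\dots$ be the cluster sizes in order of appearance, let $X_i$ be the sum of the $\rho_lf$ over cluster $i$, and let $\cG$ be generated by $\cF_k$ and the partition. Then
\begin{equation}\label{clusters}
\fm_nf=\fm_kf+\sum_iX_i .
\end{equation}
Given $\cG$, the $X_i$ are independent, and $X_i$ has the law of $S^x_{N_i}$ with $x$ drawn from $\tfm_k$. The law of $N_1$ is
\begin{equation}\label{pN}
p_N(m)=\frac{\alpha}{\alpha+N-1}\prod_{l=1}^{m-1}\frac{N-l}{\alpha+N-l-1},\quad1\le m\le N,\qquad\E N_1=1+\frac{N-1}{\alpha+1}.
\end{equation}
Given $N_1$, the other clusters form a partition of the same kind of $N-N_1$ draws.

Let $(X_i')$ be a conditionally independent copy of $(X_i)$ given $\cG$, and put $\xi_i:=X_i-X_i'$. Given $\cG$ and all the $|\xi_i|$, the sum $\sum\xi_i$ has independent fair signs. Its conditional second moment is then $\sum\xi_i^2$, and its conditional fourth moment is at most $3(\sum\xi_i^2)^2$.

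\subsection{The visible variance}
For $r>0$, let $\Phi_r(d):=r^2(1-\ee^{-d^2/r^2})$. This function increases with $r$ and with $|d|$, and
\begin{equation}\label{Phi}
d^2-\frac{d^4}{2r^2}\le\Phi_r(d)\le d^2\wedge r^2 .
\end{equation}
If $X,X'$ are independent with characteristic function $\chi$, and $Z\sim\cN(0,1)$, then
\begin{equation}\label{PhiF}
\E\Phi_r(X-X')=r^2\,\E\bigl[1-|\chi(\sqrt2Z/r)|^2\bigr].
\end{equation}
For integers $M\ge2$ and real $r,x>0$, define
\begin{gather}
F(M,r):=\frac1M\sum_{m\ge1}\Bigl(1-\frac1M\Bigr)^m\,\E\Phi_r\Bigl(\frac{S_m-S_m'}{\sqrt m}\Bigr),\notag\\
y(x):=\sup_{M,r}\Bigl\{F(M,r)-r^2(M/x)^\gamma\Bigr\}.\label{y}
\end{gather}
The function $y$ is non-decreasing. It is positive for large $x$, because $S_1$ is not a.s.\ constant.

\begin{lemma}\label{Lkey}
There are $L_0$ and $C$ with the following property. Suppose that $F(M,r)>r^2(M/x)^\gamma$ and $n\ge L_0x$. Then, for a suitable $k<n$, the variable
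\[
\Sigma:=\frac1n\sum_iN_i\,\Phi_r\bigl(\xi_i/\sqrt{N_i}\bigr)
\]
satisfies
\begin{equation}\label{key}
\E|\Sigma-F(M,r)|+\E\max_i\frac{r^2N_i}n\le C(x/n)^\gamma F(M,r).
\end{equation}
Consequently $y(x)<\infty$, and for all $b\in\mathbb R$ and $n\ge L_0x$,
\begin{equation}\label{anti}
\P\bigl(|\fm_nf-b|\ge\tfrac15\sqrt{ny(x)}\bigr)\ge\tfrac1{48}.
\end{equation}
\end{lemma}

\begin{proof}
Since $F(M,r)\le r^2$, we have $M<x$. Let $k$ be the least integer with $a+k-1\ge(a+n-1)/M$. Then $k=n/M+O(1)$, and $k\ge1$ and $N\ge n/3$ if $L_0$ is large. It suffices to bound the left side of \eqref{key} by $Cr^2(M/n)^\gamma$.

By exchangeability, $\E\sum N_i^2=N\E N_1\le CnM$. This bounds the second term in \eqref{key} by $Cr^2(M/n)^{1/2}$. By conditional independence, the same bound holds for $\E|\Sigma-\E(\Sigma\mid\cG)|$.

Put $w(m):=r^{-2}\E\Phi_r((S_m-S_m')/\sqrt m)\in[0,1]$ and $\Theta:=N^{-1}\sum N_iw(N_i)$. Apply \eqref{PhiF} conditionally on $\cG$, and then apply \eqref{rate} to the functions $z\mapsto\E\exp(\ii uS^z_m)$. This gives
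\[
\E\bigl|\E(\Sigma\mid\cG)-r^2(N/n)\Theta\bigr|\le Cr^2k^{-\gamma}.
\]

It remains to estimate $\Theta$. By exchangeability, $\E\Theta=\E w(N_1)$ and $\E\Theta^2=\E[w(N_1)\Theta]$. By \eqref{pN} and the choice of $k$,
\[
p_N(m)\le(1+CM/n)\,M^{-1}(1-1/M)^{m-1}.
\]
So $p_N$ is within $CM/n$ of a geometric law in total variation. As $N/n=1-1/M+O(1/n)$, we obtain $|r^2(N/n)\E\Theta-F(M,r)|\le Cr^2M/n$.

Finally, $\alpha\ge1$, so $(\alpha+N-1)p_N(l)$ increases with $N$. The means of $w$ under $p_N$ and $p_{N-m}$ therefore differ by at most $m/N$. Hence $|\E(\Theta\mid N_1)-\E\Theta|\le2N_1/N$, and $\Var\Theta\le2\E N_1/N\le CM/n$. This proves \eqref{key}.

If $L_0$ is large, then $\sum\xi_i^2\ge n\Sigma\ge nF(M,r)/2$ with probability at least $1/2$. The Paley--Zygmund inequality for the random signs gives $\P((\sum\xi_i)^2\ge nF(M,r)/4)\ge1/24$. Now $\sum\xi_i$ is a difference of two variables with the law of $\fm_nf$. Hence $\P(|\fm_nf-b|\ge\frac14\sqrt{nF(M,r)})\ge1/48$. The last two claims follow from \eqref{y}.
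\end{proof}

The definition \eqref{y} also gives upper bounds. Put
\[
y^*(n):=\sup_{\lambda\ge1}\lambda^{-\gamma/3}y(\lambda n).
\]

\begin{lemma}\label{Lui}
Suppose that $n\ge2$ and $0<y^*(n)<\infty$. Then $\|S_m\|_{5/4}\le C\sqrt{my^*(n)}$ for $m\le n$. In the decomposition \eqref{clusters} with $k=0$,
\begin{equation}\label{tail}
\Bigl\|\sum_{i>J}X_i\Bigr\|_{5/4}\le C\Bigl(\frac a{a+1}\Bigr)^{J/2}\sqrt{ny^*(n)},\qquad J\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $y^*=y^*(n)$, and let $2\le M\le n$ and $K\ge1$. In \eqref{y}, take $r=K\sqrt{y^*}$ and $x=\lambda n$ with $\lambda^\gamma=K^{3/2}$. This gives $F(M,r)\le2K^{1/2}y^*$. Since $(1-1/M)^m\ge1/4$ for $m\le M$,
\[
\frac1M\sum_{m\le M}\P\bigl(|S_m-S_m'|>K\sqrt{my^*}\bigr)\le CK^{-3/2}.
\]
Integrating in $K$ and using $\E S_m'=0$, we get $M^{-1}\sum_{m\le M}\E|S_m|^{5/4}\le C(My^*)^{5/8}$.

The genealogy of a cluster of size $m\ge2$ is a random recursive tree. Cut the edge between its first two vertices. Each of the two parts has a size $U$ that is uniform on $\{1,\dots,m-1\}$. In the stationary case, the sum over each part has the law of $S_U$. The averaged bound with $M=(m-1)\vee2$ therefore gives the first claim.

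By (I), the law of $X_i$ given $N_i$ is at most $C$ times that of $S_{N_i}$. Hence $\|X_i\|_{5/4}\le C(y^*\E N_i)^{1/2}$. By \eqref{pN}, each cluster takes on average at least a fraction $1/(a+1)$ of the remaining draws. So $\E N_i\le n(a/(a+1))^{i-1}$, and \eqref{tail} follows.
\end{proof}

\subsection{Normality at regular scales}

\begin{proposition}\label{Preg}
Let $n\to\infty$ along a sequence such that
\begin{equation}\label{reg}
y^*(n)=O(y(n))\qquad\text{and}\qquad y(\lambda n)/y(n)\to1\quad\text{for every }\lambda>0 .
\end{equation}
Then $\fm_nf/\sqrt{ny(n)}\dto\cN(0,1/2)$ and $\ell_n^2\sim y(n)/\pi$.
\end{proposition}

\begin{proof}
Write $y=y(n)$ and $T_m:=(S_m-S_m')/\sqrt{my}$.

\emph{Step 1: a lower bound for every $m$.} Let $m=m(n)\ge\eps n$. Choose $x=o(n)$ with $y(x)\sim y$, and choose $(M,r)$ attaining $(1-o(1))y(x)$ in \eqref{y}. Apply Lemma~\ref{Lkey} to the stationary urn at time $m-1$, and put $\Xi:=\sum\xi_i^2/(my)$. Then, in probability,
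\begin{equation}\label{Xi}
\Xi\ge\frac{m-1}m\,\frac{\Sigma}y=(1+o(1))\frac{F(M,r)}y\ge1-o(1).
\end{equation}
By \eqref{PhiF} and Jensen's inequality, $\E\Phi_K(T_m)$ can only decrease if $S_m'$ is replaced by a copy that is conditionally independent of $S_m$ given $\cG$. This replaces $S_m-S_m'$ by $\sum\xi_i$. Given the $|\xi_i|$, scale the normalised sum down so that its variance is $\Xi\wedge2$, and use \eqref{Phi}. We get
\begin{equation}\label{low}
\E\Phi_K(T_m)\ge\E(\Xi\wedge2)-6K^{-2}\ge1-o(1)-6K^{-2},
\end{equation}
uniformly in $K$ and in $m\ge\eps n$.

\emph{Step 2: equality for most $m$.} By \eqref{y}, for every $\lambda$,
\[
\frac1n\sum_{m\ge1}\Bigl(1-\frac1n\Bigr)^m\E\Phi_K(T_m)=\frac{F(n,K\sqrt y)}y\le\frac{y(\lambda n)}y+K^2\lambda^{-\gamma}.
\]
So the left side is at most $1+o(1)$ for fixed $K$, and hence also for some $K=K_n\to\infty$. Together with \eqref{low}, this gives $n^{-1}\sum_{m\le n}|\E\Phi_{K_n}(T_m)-1|\to0$. Thus there are sets $B_n$ with $|B_n|=o(n)$ such that
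\begin{equation}\label{eq}
\E\Phi_{K_n}(T_m)\to1\quad\text{uniformly for }m\le n,\ m\notin B_n .
\end{equation}

\emph{Step 3: equality forces normality.} Let $m=m(n)\in[\eps n,n]\setminus B_n$. By \eqref{Xi}--\eqref{eq}, $\Xi\to1$ in probability. Hence $F(M,r)\sim y$ and $\Sigma/y\to1$ in probability. Each term $\xi_i^2/(my)$ of $\Xi$ is at least the corresponding term of $(m-1)\Sigma/(my)$, and the total excess tends to $0$ in probability. The largest of the latter terms tends to $0$ by \eqref{key}. Therefore $\max_i\xi_i^2/(my)\to0$ in probability.

By the central limit theorem for random signs, the conditional law of $\sum\xi_i/\sqrt{my}$ given $\cG$ converges weakly to $\cN(0,1)$, in probability. This law is the symmetrisation of the conditional law of $S_m/\sqrt{my}$. Let $\beta_n$ be a conditional median of $S_m/\sqrt{my}$.

Laws with median $0$ whose symmetrisations converge to $\cN(0,1)$ form a tight sequence. By Cram\'er's theorem on the factors of a normal law, they converge to $\cN(0,1/2)$. Passing to a.s.\ convergent subsequences, we conclude that the conditional law of $S_m/\sqrt{my}-\beta_n$ tends to $\cN(0,1/2)$ in probability.

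By Lemma~\ref{Lui}, the centred variables $S_m/\sqrt{my}$ are uniformly integrable. So $(\beta_n)$ is tight. If $\beta_n\dto\beta$ along a subsequence, then $S_m/\sqrt{my}\dto Z+\beta$, where $Z\sim\cN(0,1/2)$ is independent of $\beta$, and $\E\beta=0$. By \eqref{eq}, $\limsup\E\Phi_K(T_m)\le1$ for each fixed $K$. Letting $K\to\infty$ gives $2\Var(Z+\beta)\le1$, and so $\beta=0$.

Since $Y$ is $\cG$-measurable, we have shown that $\chi_m(z,u):=\E\exp(\ii uS^z_m)$ satisfies
\begin{equation}\label{root}
\int\bigl|\chi_m(z,u/\sqrt{ny})-\ee^{-u^2m/(4n)}\bigr|\,\nu(\mathrm dz)\to0
\end{equation}
for each $u$, uniformly for $m\in[\eps n,n]\setminus B_n$.

\emph{Step 4: the original urn.} Use \eqref{clusters} with $k=0$. The ratios $N_i/n$ converge jointly in law to the stick-breaking weights, which lie in $(0,1)$ and sum to $1$ \cite[Chapter~3]{Pit}. By \eqref{pN}, the expected number $np_n(m)/m$ of clusters of size $m$ is $O_\eps(1/n)$ for $\eps n\le m\le(1-\eps)n$. Hence $\P(N_i\in B_n)\to0$ for each $i$. By (I) and \eqref{root}, for fixed $J$,
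\[
\E\exp\Bigl(\frac{\ii u}{\sqrt{ny}}\sum_{i\le J}X_i\Bigr)=\E\prod_{i\le J}\tfm_0\chi_{N_i}\Bigl(\cdot,\frac u{\sqrt{ny}}\Bigr)=\E\exp\Bigl(-\frac{u^2}{4n}\sum_{i\le J}N_i\Bigr)+o(1).
\]
Let $J\to\infty$ and use \eqref{tail}; the term $\fm_0f$ is negligible in $L^1$. This proves convergence in law. By \eqref{tail} with $J=0$, the first absolute moments converge as well.
\end{proof}

\subsection{Most scales are regular}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $x_0$ with $y(x_0)>0$, and put $u(t):=\log y(\ee^t\vee x_0)$. This function is non-decreasing and bounded below.

(1) By \eqref{anti}, $y(x)\le C\ell^2_{\lceil L_0x\rceil}$, so $u(t)=o(t)$. For $\eta>0$, let $\mathcal B_\eta$ be the set of $t$ such that $u(t+s)-u(t-s)>\eta s$ for some $s\ge1$. For $t\in[0,T]$ and large $T$, only $s\le T$ can occur. By the Vitali covering lemma, $\mathcal B_\eta\cap[0,T]$ has outer measure at most $C(u(2T)-u(-T))/\eta=o(T)$.

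Let $\mathbb T_\eta$ be the set of $n$ such that
\[
u(\log n+s)-u(\log n-s)\le\eta(s+1)\quad\text{for all }s\ge0 .
\]
If $n\notin\mathbb T_\eta$, then $[\log n,\log(n+1)]\subseteq\mathcal B_\eta$. So $\mathbb T_\eta$ has logarithmic density one. The same is true of $\{n:n\in\mathbb T_{\eta_n}\}$ if $\eta_n$ decreases to $0$ slowly enough. Along this set \eqref{reg} holds, and Proposition~\ref{Preg} gives \eqref{clt2}.

(2) Assume either condition, and put $L:=\ell$ in the first case. It suffices to prove that $y$ is slowly varying. Indeed, Potter's bounds \cite[Theorem~1.5.6]{BGT} then give \eqref{reg} along all integers, and Proposition~\ref{Preg} gives \eqref{clt2} and both conditions.

In both cases $y(x)\le CL(x)^2$ by \eqref{anti}, and $L(n)^2\le C\ell_n^2\le Cy^*(n)$ for large $n$ by \eqref{tail}. By Potter's bounds, for large $n$ and all $\lambda_0\ge1$,
\[
L(n)^2\le Cy^*(n)\le Cy(\lambda_0n)+C\lambda_0^{-\gamma/6}L(n)^2 .
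\]
Taking $\lambda_0$ large shows that $y\asymp L^2\asymp y^*$.

Along any sequence satisfying \eqref{reg}, Proposition~\ref{Preg} shows that $y/L^2$ tends to one and the same constant $c_0>0$. In the first case $c_0=\pi$. In the second, by convergence of types, $c_0$ is twice the variance of the limit law.

Now let $x\to\infty$. Choose $w\to\infty$ so slowly that $L(\ee^t)\sim L(x)$ uniformly for $|t-\log x|\le w$. On this window $u$ increases by $O(1)$. Each half of the window therefore contains an interval of length $\sqrt w$ on which $u$ increases by $o(1)$. The midpoints give integers $n'\le x\le n''$ that satisfy \eqref{reg}. Since $y(n')\le y(x)\le y(n'')$, we obtain $y(x)\sim c_0L(x)^2$.
\end{proof}

\section{Proofs of Theorems~\ref{T3} and~\ref{T4}}\label{Spf34}

\subsection{Proof of Theorem~\ref{T3}}
(1) By \eqref{H} and Euler's product formula, we may define
\begin{equation}\label{An}
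A_i:=\lim_{n\to\infty}Q_{i,n}\ee^{-t_n\RR}=H_{i,\infty}\ee^{-t_i\RR}=\frac{\Gamma(a+i)}{\Gamma(a+i+\RR)},
\end{equation}
the last expression being an entire function of $\RR$. Since $Q_{i,n}A_n=A_i$, \eqref{dec} shows that $\fm_nA_nh$ is a martingale with increments $\Delta_iA_ih$. If $h\in\cU$, then $\sum\|A_ih\|^2\le C\sum(a+i)^{-1}\|h_{-t_i}\|^2<\infty$. So this martingale converges in $L^2$ to
\begin{equation}\label{Lambda}
\Lambda(h):=\fm_0A_0h+\sum_{i\ge1}\Delta_iA_ih .
\end{equation}
We have $A_nn^{\RR}=\II+O(1/n)$ and $\|n^{-\RR}h\|\to0$, while $\|\fm_n\phi\|_2\le Cn\|\phi\|$ for all $\phi\in\cX$. Hence $\fm_n(n^{-\RR}h)\to\Lambda(h)$ in $L^2$. Applying \eqref{Lambda} to $n^{\RR}h\in\cU$ gives
\[
\fm_nh-\Lambda(n^{\RR}h)=\fm_n(\II-A_nn^{\RR})h-\sum_{i>n}\Delta_iA_in^{\RR}h,
\]
and the first term on the right is bounded in $L^2$.

Take $\phi_{n,i}:=Q_{i,n}g$ for $i\le n$, and $\phi_{n,i}:=-A_in^{\RR}h$ for $i>n$. On $(0,1]$ the step functions converge by Lemma~\ref{Lsmall}. On $(1,K]$ they converge uniformly to $-u^{-\RR}h$. On $(K,\infty)$ their squared norms are at most $C\int_{-\infty}^{-\log K}\|h_s\|^2\dd s$. Lemma~\ref{Lclt} completes the proof.

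(2) Put $s_i:=t_n-t_i$ and $c_i:=(a+i)^{-1/2}s_i^{\kappa-1}(\log n)^{1/2-\kappa}$. By \eqref{H} and the hypothesis,
\[
\sum_{i=0}^n\bigl\|Q_{i,n}f-\ee^{s_i/2}s_i^{\kappa-1}p(s_i)\bigr\|^2=o\bigl(n(\log n)^{2\kappa-1}\bigr).
\]
Also $\max c_i\to0$ and $\sum c_i^2=O(1)$. So by \eqref{dec} it suffices to treat $\sum_{i=1}^nc_i\Delta_ip(s_i)$. The values of $p$ lie in a compact subset of $\cX_0$. Thus \eqref{cv} gives the Lindeberg condition, and shows that the total conditional variance equals, up to $o(1)$ in $L^1$,
\[
\sum_ic_i^2v(p(s_i))=(\log n)^{1-2\kappa}\int_0^{\log n}s^{2\kappa-2}v(p(s))\dd s+o(1).
\]
Expand $v(p(s))$. The oscillating terms vanish in the limit, and what remains is $\sum v(\varphi_j)/(2\kappa-1)$.\qed

\subsection{Proofs of Theorem~\ref{T4}(1) and (2)}
Under (H$_q$) we have $PV\le\vartheta'V+C$, with $\vartheta':=(\vartheta+c)/(1+c)<1$. By Jensen's inequality, (H$_q$) implies (H$_{q'}$) for $1\le q'\le q$. By \eqref{mu}, $\sup_n\mu_nV<\infty$.

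On $D$, the spectral projection at $1$ is $g\mapsto\nu g$, because its range consists of constants and $\nu(z-\RR)^{-1}g=\nu g/(z-1)$. The same holds on $B(W)$ if $\RR$ is slqc there. In that case, for some $\eps\in(0,1/2)$,
\begin{equation}\label{gap}
\|\ee^{s\RR}(g-\nu g)\|_{B(W)}\le C\ee^{(1-\eps)s}\|g\|_{B(W)},\qquad s\ge0 .
\end{equation}

For parts (1) and (2) we may take $q=2$. Then $B(W)$ satisfies (X1), so \eqref{gap} and \eqref{mom} imply (L). From now on we use only (L).

\begin{lemma}\label{LBW}
Under \textup{(H$_2$)} and \textup{(L)}, the space $B(W)$ is admissible.
\end{lemma}

\begin{proof}
Put $\tau(h):=\limsup_n\mu_nh$ for $0\le h\le CV$. By \eqref{mu}, $\tau(h)\le\tau(Ph)$. By (L), $\tau(h)=\nu h$ for bounded $h$. Let $T<\infty$ be the supremum of $\lim_k\tau(h_k)$ over all sequences with $V\ge h_k\downarrow0$.

For such a sequence, $Ph_k\downarrow0$ and
\[
Ph_k\le(Ph_k\wedge\vartheta'V)+(Ph_k\wedge C).
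\]
The first summand contributes at most $\vartheta'T$ to $\lim_k\tau(Ph_k)$, and the second contributes $0$. Hence $T\le\vartheta'T$, so $T=0$. Apply this to $h_k(x):=C^{-1}\E[(|R_x|W)^2;\,|R_x|W>k]$. It shows that the variables $(|\rho_n|W)^2$ are uniformly integrable, which gives (X2).
\end{proof}

If $\theta_D<1/2$, then $\|f_s\|$ decays exponentially. If $\theta_D=1/2$, the spectral decomposition gives $f_s=s^{\kappa-1}\sum_j\ee^{\ii s\Im\lambda_j}\varphi_j+o(s^{\kappa-1})$. Apply Theorem~\ref{T3} to $\Re(zf)$ for $z\in\mathbb C$. In both cases the limiting variance is $\frac12(|z|^2\E|\zeta|^2+\Re(z^2\E\zeta^2))$, with the values stated. The Cram\'er--Wold device concludes the proof.\qed

\subsection{Proof of Theorem~\ref{T4}(3)}
Write $\theta=\theta_D$. We may assume $1/\theta\le q\le2$. The identity \eqref{dec} still holds on $B(W)$, with integrable terms. Let $\psi(x):=x\wedge x^2$ and $\eta_i:=|\rho_i|W$. We claim that
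\begin{equation}\label{three}
\sum_{i\ge1}\E\psi(i^{-\theta}\eta_i)<\infty .
\end{equation}
The $i$th term is $\mu_{i-1}u_i$, where $u_i(x):=\E\psi(i^{-\theta}|R_x|W)\le Ci^{-q\theta}V(x)$. This settles the case $q\theta>1$.

Let $q\theta=1$. By \eqref{H} and \eqref{gap}, $\|\mu_n-\nu\|\le Cn^{-\eps}$. By \eqref{mu}, the numbers $d_n:=|\mu_n-\nu|V$ satisfy
\[
d_{n+1}\le\bigl(1-(1-\vartheta')\eps_n\bigr)d_n+C\eps_nn^{-\eps}
\]
for large $n$. So $d_n=O(n^{-\eps'})$ for some $\eps'>0$, and $\sum|\mu_{i-1}u_i-\nu u_i|<\infty$. Since $1/2<\theta<1$, we have $\sum_i\psi(i^{-\theta}x)\le Cx^{1/\theta}$. Hence $\sum\nu u_i\le C\nu V$, and \eqref{three} follows.

Let $h$ take values in a separable Hilbert space, with $\|h(x)\|\le CW(x)$, and let $\alpha_i=O(i^{-\theta})$. Then
\begin{equation}\label{series}
\sum_i\alpha_i\Delta_ih\quad\text{converges a.s.\ and in }L^1\text{, and in }L^2\text{ if }q=2 .
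\end{equation}
To see this, split $\rho_ih$ according to whether $\eta_i\le i^\theta$, and centre each part. By \eqref{three}, the first parts give an $L^2$-bounded martingale and the second are absolutely summable in $L^1$. For $q=2$, no splitting is needed. The remaining steps hold in each of these modes of convergence.

Decompose $f$ by spectral projections. Suppose first that $f\in\Pi_\lambda D$, with $\lambda=\lambda_j$. Put $\alpha_n:=\Gamma(a+n)/\Gamma(a+n+\lambda)\sim n^{-\lambda}$ and $X_n^{(k)}:=\alpha_n\fm_n(\RR-\lambda)^kf$. Then $X_n^{(\kappa)}=0$, and
\[
X_n^{(k)}-X_{n-1}^{(k)}=\alpha_n\Delta_n(\RR-\lambda)^kf+\frac{X_{n-1}^{(k+1)}}{a+n-1+\lambda}.
\]
By \eqref{series}, the martingale $X_n^{(\kappa-1)}$ has a limit $X$. By induction, $X_n^{(\kappa-1-k)}/(\log n)^k\to X/k!$ for $0\le k<\kappa$. This is the assertion, with $\Lambda_j:=X/(\kappa-1)!$.

Suppose next that $f$ belongs to the spectral subspace for the part of the spectrum in $\{\Re z<\theta\}$. Surround that part by a contour $\mathcal C\subset\{\Re z\le\theta'\}$, where $\theta'<\theta$. Let $h(x)$ be the function $z\mapsto(z-\RR)^{-1}f(x)$ in $L^2(\mathcal C)$, the resolvent being taken in this subspace. By \eqref{series} and Kronecker's lemma, $Z_n:=\sum_{i\le n}\Delta_ih$ satisfies $\|Z_n\|=o(n^\theta)$.

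Put $q_{i,n}(z):=\prod_{j=i}^{n-1}(1+z/(a+j))$. By \eqref{dec},
\[
\fm_nf=O(n^{\theta'})+\frac1{2\pi\ii}\oint_{\mathcal C}\sum_{i=1}^nq_{i,n}(z)\,(\Delta_ih)(z)\dd z .
\]
On $\mathcal C$ we have $|q_{i,n}-q_{i+1,n}|\le Ci^{-1}(n/i)^{\theta'}$. Summation by parts bounds the integral by
\[
C\|Z_n\|+C\sum_{i<n}i^{-1}(n/i)^{\theta'}\|Z_i\|=o(n^\theta).
\]
This proves (3). The optimality of $q_*$ is shown in Section~\ref{SSq}.\qed

\section{Examples}\label{Sex}

\subsection{Out-degrees in the random recursive tree}
Let $U_k(n)$ be the number of vertices of out-degree $k$ in the random recursive tree with $n$ vertices. Asymptotic normality of $\sum_kU_k(n)f(k)$ is proved in \cite[Proposition~6.1]{JMV} when $f(k)=O(r^k)$ with $r<\sqrt2$. The exact condition is as follows.

\begin{proposition}
For $f:\mathbb N_0\to\mathbb R$, the sum $\sum_kU_k(n)f(k)$ satisfies the central limit theorem at scale $\sqrt n$ if and only if $\sum_k2^{-k}f(k)^2<\infty$. Otherwise it is not tight at that scale under any centring.
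\end{proposition}

\begin{proof}
Here $R_k=\delta_{k+1}-\delta_k+\delta_0$, $\fm_0=\delta_0$ and $\nu\{k\}=2^{-k-1}$. The kernel $P$ is irreducible, so Theorem~\ref{T1} applies. Modulo constants, $\RR$ is the shift minus the identity, and the shift has norm $\sqrt2$ on $L^2(\nu)$. Thus $\Var_\nu(P_tf)\le\ee^{2(\sqrt2-2)t}\nu f^2$. Since $2(2-\sqrt2)>1$, \eqref{crit} holds for every $f\in L^2(\nu)$.

Conversely, if $v(f)<\infty$, then $d_j:=2^{-j/2}|f(j+1)-f(j)|$ is square summable. Since $2^{-k/2}|f(k)-f(0)|\le\sum_{j<k}2^{-(k-j)/2}d_j$, Young's inequality gives $f\in L^2(\nu)$.
\end{proof}

\subsection{A branching random walk}
Let $E$ be a compact metrisable abelian group with Haar measure $\nu$. Let $R_x=\delta_{x+\xi}$, where $\xi$ is not supported by a proper closed subgroup, and start from one Haar-distributed point. Then $\nu$ is ergodic, and each character $\chi$ is an eigenfunction of $\RR$ with eigenvalue $\E\chi(\xi)$. By Theorem~\ref{T1}, the central limit theorem at scale $\sqrt n$ holds exactly when $f\in L^2(\nu)$ and
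\[
\sigma^2(f)=\sum_{\chi\ne1}\frac{|\widehat f(\chi)|^2}{(1-2\Re\E\chi(\xi))^+}<\infty,
\]
with $0/0:=0$. The law of $\xi$ may be singular, and there may be no spectral gap.

\subsection{The exponent $q_*$ is optimal}\label{SSq}
Fix $\theta\in[0,1)$ and $1\le q<\alpha<1/\max(\theta,1/2)$. Let $\nu$ be a symmetric $\alpha$-stable law on $E=\mathbb R$, and take
\[
R_x=\theta\delta_x+(1-\theta)\delta_X,\quad X\sim\nu,\qquad\fm_0=\delta_0,\qquad W(x)=1+|x|.
\]
Then $\RR g=\theta g+(1-\theta)\nu g$. So (H$_q$) and the spectral hypotheses of Theorem~\ref{T4} hold with $D=B(W)$ and $\theta_D=\theta$. For $f(x)=x$ we have $\fm_nf=\sum_{i\le n}w_iX_i$, where the $X_i$ are i.i.d.\ with law $\nu$ and the weights $w_i\ge1-\theta$ are independent of them. Hence $|\fm_nf|$ stochastically dominates $(1-\theta)n^{1/\alpha}|X|$. The normalised sequence in Theorem~\ref{T4} is not even tight.

\subsection{A critical urn with exceptional times}

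\begin{proposition}\label{Pcounter}
There is an urn on a countable space, with one ball added at each step, that has the following properties. It satisfies \textup{(I)}, and \textup{(H$_q$)} for all $q$ with $W=1$. The operators $\RR$ and $\RR_D$ are slqc, and $\theta_D=1/2$. For some real $f\in D$ with $\nu f=0$, a subsequence of $\fm_nf$, suitably scaled, has a non-degenerate limit that is not normal.
\end{proposition}

By Remark~\ref{Rcrit}, Theorem~\ref{T2}(1) applies to this $f$. By convergence of types, no normalisation gives a non-degenerate limit along the whole sequence.

\begin{proof}
Let $E:=\{*\}\cup(\mathbb Z\times\{\pm1\})$, let $\fm_0:=\delta_*$, and fix $p\in(0,1/2]$. The new ball is chosen as follows.
\begin{itemize}
\item With probability $1/4$, whatever was drawn, its colour has law $(1-p)\delta_*+\frac p2\delta_{(0,1)}+\frac p2\delta_{(0,-1)}$.
\item If $*$ was drawn, the remaining probability $3/4$ goes to $*$.
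\item If $(j,\epsilon)$ was drawn, the remaining probability goes to $(j,\epsilon)$, $(j+1,\epsilon)$ and $(j-1,-\epsilon)$, which receive $1/2$, $1/8$ and $1/8$.
\end{itemize}
By Doeblin's condition, $\RR$ is slqc on $B(1)$. The invariant law is $\nu=(1-p)\delta_*+p\nu_1$, where $\nu_1$ does not depend on $p$, is symmetric in $\epsilon$, and satisfies $\nu_1(|j|\ge J)\le(3/4)^J$. Thus $\fm_0\le2\nu$.

Let $D$ be spanned by the constants and the bounded functions that vanish at $*$ and have the form $\epsilon h(j)$. On the latter, $\RR-1/2$ acts by $h\mapsto\frac18(h(\cdot+1)-h(\cdot-1))$. Hence $\sigma(\RR_D)=\{1\}\cup(\frac12+\ii[-\frac14,\frac14])$.

Take a smooth even probability density $\varphi$ supported in a small interval around $0$. Let $g\in D$ correspond to $h(j)=\int\ee^{\ii j\xi}\varphi(\xi)\dd\xi$. Then
\[
g_s(j,\epsilon)=\epsilon\int\ee^{\ii(j\xi+\frac s4\sin\xi)}\varphi(\xi)\dd\xi .
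\]
Van der Corput's lemma with the third derivative \cite[Chapter~VIII]{Ste} gives $\sup|g_s|\le C|s|^{-1/3}$. For $|j|\le|s|/10$, one integration by parts gives $|g_s(j,\epsilon)|\le C/|s|$. Therefore $\nu_1|g_s|^2\le C/(1+s^2)$, and $g\in\cS\cap\cU$ for $\cX=L^2(\nu)$.

We claim that $\Lambda(g)=\sum_{i\ge1}\Delta_iA_ig$ is not normal when $p$ is small. Since $\mu_i\le2\nu$, the $i$th term has variance at most $2p\,\nu_1|A_ig|^2$. The numbers $\nu_1|A_ig|^2$ are summable and do not depend on $p$. The first $K$ terms vanish with probability at least $1-Kp$. It follows that $\Lambda(g)/\sqrt p\to0$ in probability as $p\to0$. On the other hand, the first term alone has variance
\[
\frac p4\,\Bigl|\int\frac{\varphi(\xi)\dd\xi}{\Gamma(\frac52+\frac\ii4\sin\xi)}\Bigr|^2
\]
by \eqref{An}, and the integral is non-zero if the support of $\varphi$ is small. So $\Var\Lambda(g)/p$ is bounded below. This proves the claim, and we fix such a $p$.

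Choose $1=n_0<n_1<\cdots$ with $k!\sup|g_{-\log n_k}|\le2^{-k}/n_{k-1}$, and set
\[
f:=\sum_{l\ge1}l!\,g_{-\log n_l}\in D .
\]
Consider $\fm_{n_k}f$. The terms with $l>k$ contribute $O(1)$. By \eqref{mom}, $\|\fm_ng_s\|_2\le C\sqrt n$ uniformly in $s\in\mathbb R$, so the terms with $l<k$ contribute $o(k!\sqrt{n_k})$ in $L^2$. The term $l=k$ equals $k!\sqrt{n_k}\,\fm_{n_k}(n_k^{-\RR}g)$. By Theorem~\ref{T3}(1), $\fm_{n_k}f/(k!\sqrt{n_k})\to\Lambda(g)$ in $L^2$.
\end{proof}

\appendix
\section{Two technical lemmas}\label{App}

\begin{lemma}\label{Lballs}
Assume \textup{(U)}, and let $b(x)$ be the essential supremum of the negative part of $R_x\{x\}$. Almost surely, every $\fm_n$ is purely atomic on $\{b>0\}$, and $\fm_n\{x\}\in b(x)\mathbb N_0$ there.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of compositions from which the urn is tenable. By the Markov property, $\fm_n\in\mathcal T$ a.s. Also, if $\mu\in\mathcal T$, then $\mu+R_x\in\mathcal T$ a.s.\ for $\mu$-a.e.\ $x$. In particular $\mu\{x\}\ge b(x)$ for $\mu$-a.e.\ $x$. So $\mu$ is purely atomic on $\{b>0\}$, and $\mu\{x\}\notin(0,b(x))$ for every $x$.

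Suppose that $kb(x)<\mu\{x\}<(k+1)b(x)$ with $k\ge1$. With positive probability, $\mu+R_x$ belongs to $\mathcal T$ and satisfies the same inequalities with $k-1$ in place of $k$. Induction leads to a contradiction.
\end{proof}

The second lemma uses the standard splitting technique for Markov chains.

\begin{lemma}\label{Lharris}
Let $E$ be Borel, and suppose that $\|\delta_xP_t-\nu\|\to0$ for every $x$. Let $G:E\to[0,\infty]$ satisfy $\nu G<\infty$. For every $x$ in a set of full $\nu$-measure, there is a finite measure $\varpi$ with $\varpi G<\infty$, $\varpi P\le2\varpi$, and $\delta_xP^k\le\varpi$ for all $k\ge0$.
\end{lemma}

\begin{proof}
We may assume $G\ge1$. The kernel $P$ is $\nu$-irreducible, so it has a small set \cite[Theorem~5.2.2]{MT}. That is, $P^m\ge s\otimes\beta$ for some $m\ge1$, some probability measure $\beta$, and some function $0\le s\le1$ with $\nu s>0$. Put $K:=P^m-s\otimes\beta$. Iterating $\nu=\nu K+(\nu s)\beta$ gives $\sum_k\beta K^k\le\nu/\nu s$.

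Let $U:=\sum_{k\ge0}\sum_{j<m}K^kP^jG$. Then $\beta U<\infty$ and $KU\le U$. So $\{U<\infty\}$ is non-empty and absorbing for $P^m$. It is absorbing for $P$ as well, because $P\ge\frac12\II$. By irreducibility it has full $\nu$-measure.

For $x$ in this set, put
\[
\varpi:=\frac{\nu}{\nu s}+\sum_{k\ge0}\sum_{j<m}\delta_xK^kP^j .
\]
Then $\varpi G<\infty$. The identity $P^{mk}=K^k+\sum_{l<k}P^{m(k-1-l)}(s\otimes\beta)K^l$ gives $\delta_xP^{mk}\le\delta_xK^k+\nu/\nu s$. Hence $\delta_xP^{mk+j}\le\varpi$ for $0\le j<m$. Finally $\sum_kK^ks\le1$, so
\[
\varpi P\le\varpi+\sum_k\delta_xK^kP^m\le\varpi+\sum_k\delta_xK^{k+1}+\beta\le2\varpi.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} K.~B. Athreya and S.~Karlin, Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.} \textbf{39} (1968), 1801--1817.
\bibitem{BT} A.~Bandyopadhyay and D.~Thacker, A new approach to P\'olya urn schemes and its infinite color generalization. \emph{Ann. Appl. Probab.} \textbf{32} (2022), 46--79.
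\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}. Cambridge Univ. Press, 1987.
\bibitem{BRZ} A.~Brown, J.~S. Rosenthal and Q.~Zhou, Markov chain CLTs: resolving open problems. arXiv:2609.07819.
\bibitem{Chen} X.~Chen, Limit theorems for functionals of ergodic Markov chains with general state space. \emph{Mem. Amer. Math. Soc.} \textbf{139} (1999), no.~664.
\bibitem{CZ} B.~Cloez and N.~Zalduendo, Central limit theorems for branching processes under mild assumptions on the mean semigroup. arXiv:2501.18430.
\bibitem{DH} C.~B.~C. Dean and E.~Horton, Functional central limit theorems for non-local branching Markov processes. arXiv:2502.19382.
\bibitem{DDP} H.~Dehling, M.~Denker and W.~Philipp, Central limit theorems for mixing sequences of random variables under minimal conditions. \emph{Ann. Probab.} \textbf{14} (1986), 1359--1370.
\bibitem{HH} P.~Hall and C.~C. Heyde, \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
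\bibitem{Hoc} M.~Hochman, On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann. of Math.} \textbf{180} (2014), 773--822.
\bibitem{J04} S.~Janson, Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} \textbf{110} (2004), 177--245.
\bibitem{JMV} S.~Janson, C.~Mailler and D.~Villemonais, Fluctuations of balanced urns with infinitely many colours. arXiv:2111.13571.
\bibitem{KKM} K.~Kolesko, A.~Ko{\l}odziejska and M.~Meiners, Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers processes. arXiv:2607.22414.
\bibitem{MM} C.~Mailler and J.-F. Marckert, Measure-valued P\'olya urn processes. \emph{Electron. J. Probab.} \textbf{22} (2017), paper~26.
\bibitem{MT} S.~Meyn and R.~L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge Univ. Press, 2009.
\bibitem{Mul} N.~M\"uller, Central limit theorem analogues for multicolour urn models. arXiv:1604.02964.
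\bibitem{Pet} V.~V. Petrov, \emph{Limit Theorems of Probability Theory}. Oxford Univ. Press, 1995.
\bibitem{Pit} J.~Pitman, \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. 1875, Springer, 2006.
\bibitem{Pou} N.~Pouyanne, An algebraic approach to P\'olya processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{44} (2008), 293--323.
\bibitem{Ste} E.~M. Stein, \emph{Harmonic Analysis}. Princeton Univ. Press, 1993.
\end{thebibliography}

\end{document}
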